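\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\oB}{\overline{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Nyquist rate for Gabor sampling trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
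\maketitle

\begin{abstract}
\noindent We ask how much length per unit area a family of curves needs in order to be a stable sampling set for the short-time Fourier transform. We give a sharp answer for the windows whose Bargmann transform has exponential type, such as a Gaussian times a bandlimited function. It suffices that the path density of the curves exceeds the number of zeros per unit radius of the Gaussian spectrogram of the window. For Hermite windows this threshold is zero, and relative density characterizes the sampling trajectories. The growth condition cannot be relaxed, and the hyperbolic secant has no finite threshold. For each window of exponential type we also determine exactly which Archimedes spirals and families of equispaced concentric circles are sampling.
\end{abstract}

\noindent\textbf{MSC2020:} 42C15, 94A20, 30D15, 31A05, 32A60\\
\textbf{Keywords:} Gabor analysis, mobile sampling, Nyquist rate, path density, Bargmann transform

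\section{Introduction}

A sampling theorem guarantees that a function can be recovered stably from its values on a small set. The most useful theorems of this kind only ask that the set be dense enough. For bandlimited functions of one variable this is Beurling's theorem \cite{beu}, and the critical density is the Nyquist rate. For the short-time Fourier transform with Gaussian window the corresponding result is due to Lyubarskii \cite{lyu} and to Seip and Wallst\'en \cite{sw}. For Hermite windows and lattices, a sufficient density was found by Gr\"ochenig and Lyubarskii \cite{gl}.

If the measurements are taken by a moving sensor, the samples fill a family of curves $\Gamma\subset\R^2$. Counting points is then replaced by the \emph{lower path density}
\[
\ell^-(\Gamma)=\liminf_{R\to\infty}\ \inf_{z\in\R^2}\frac{\H^1(\Gamma\cap B_R(z))}{\pi R^2}.
\]
For functions with spectrum in a symmetric convex body $K$, this mobile sampling problem was posed by Unnikrishnan and Vetterli \cite{uv}. Sampling trajectories can have arbitrarily small path density \cite{gruv}, so the issue is which density is sufficient. Jaming, Negreira and Romero \cite{jnr} found the critical gap $1/\diam K$ for spirals and concentric circles; see also \cite{ruz}. For arbitrary regular curves, Jaye and Mitkovski \cite{jm} gave a sufficient density. Jaye, Mitkovski and Vempati \cite{jmv} then obtained the sharp constant, which in the plane is half the perimeter of $K$.

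We consider the same problem for the short-time Fourier transform
\[
V_gf(z)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\xi t}\ud t,\qquad z=(x,\xi)\in\R^2 .
\]
Following Speckbacher \cite{sp}, we call $\Gamma$ a \emph{Gabor sampling trajectory} for the modulation space $M^p(\R)$ if there are $A,B>0$ with
\begin{equation}\label{eq:sampling}
A\|f\|_{M^p}^p\le\int_\Gamma|V_gf|^p\ud\H^1\le B\|f\|_{M^p}^p,\qquad f\in M^p(\R).
\end{equation}
For $p=2$ this is the frame inequality in $L^2(\R)$. For a nonzero Schwartz window, the upper bound is equivalent to
\begin{equation}\label{eq:upper}
\sup_{z\in\R^2}\H^1(\Gamma\cap B_1(z))<\infty .
\end{equation}
Ascensi \cite{as} reduced the lower bound to a uniqueness problem for weak limits, and sets of positive area were treated in \cite{as,js}. Speckbacher \cite{sp} deduced from a theorem of Ortega-Cerd\`a \cite{oc} that regular, relatively dense trajectories are sampling for the Gaussian window $h_0$. For linear combinations of Hermite functions he proved \eqref{eq:sampling} for three families: concentric circles, dilated polygons and polygonal spirals. He also noted that no density condition can work for all windows. This leaves the basic question open. Which windows have a Nyquist rate in terms of path density, and what determines it?

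We show that the rate is controlled by the zeros of the window's own spectrogram. A nonzero $g\in L^2(\R)$ is called a \emph{window of exponential type} if its Bargmann transform has exponential type, that is, if
\[
|V_{h_0}g(z)|\le Ce^{\sigma|z|-\pi|z|^2/2}\qquad\text{for some }C,\sigma>0 .
\]
The class contains the linear combinations of Hermite functions, the products of $h_0$ with bandlimited functions, and the convolutions of $h_0$ with compactly supported functions. Let $n_g(t)$ be the number of zeros of $V_{h_0}g$ in the disc $B_t(0)$, counted with multiplicity, and put
\begin{equation}\label{eq:tau}
\tau(g)=\limsup_{R\to\infty}\frac1R\int_1^R\frac{n_g(t)}{t}\ud t\ \le\ \limsup_{R\to\infty}\frac{n_g(R)}{R}<\infty .
\end{equation}
Curves that are coiled up in ever smaller discs behave like points, whatever their length. We therefore use the \emph{effective path density} $\ell_*(\Gamma)\le\ell^-(\Gamma)$, which measures length at a fixed but arbitrarily fine resolution (Section~\ref{sec:density}). The two densities agree for uniformly separated curves of bounded curvature and for periodic grids of lines. Our main result is the following.

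\begin{theorem}\label{thm:main}
Let $g$ be a window of exponential type and $1\le p<\infty$. Every trajectory set $\Gamma$ that satisfies \eqref{eq:upper} and
\[
\ell_*(\Gamma)>\tau(g)
\]
is a Gabor sampling trajectory for $M^p(\R)$. For every $L>0$ there are a window of exponential type with $\tau(g)=L$ and a family of parallel lines with $\ell_*(\Gamma)=L$ for which \eqref{eq:sampling} fails.
\end{theorem}

If $g$ is a superposition of Gaussians centered in a compact convex set $K$ of the time-frequency plane, then $\tau(g)\le\frac12\per K$. Thus the constant of \cite{jmv} reappears, and it is attained for all symmetric lattice polygons $K$. We also show that exponential type cannot be replaced by any weaker growth condition, and that the hyperbolic secant has no finite Nyquist rate (Section~\ref{sec:sharp}).

When the threshold vanishes we obtain a complete description, which contains the main theorem of \cite{sp}.

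\begin{theorem}\label{thm:zero}
Let $g$ be a window of exponential type with $\tau(g)=0$, for instance a nonzero linear combination of Hermite functions, and let $1\le p<\infty$. Let $\Gamma$ be a trajectory set with one of the following properties:
\begin{itemize}
\item[(a)] the diameters of its trajectories are bounded away from zero;
\item[(b)] $\H^1(\Gamma\cap B_r(z))\le Cr$ for all $z\in\R^2$ and $r\le1$.
\end{itemize}
Then $\Gamma$ is a Gabor sampling trajectory for $M^p(\R)$ if and only if there are $m,M,R>0$ with
\[
m\le\H^1(\Gamma\cap B_R(z))\le M,\qquad z\in\R^2 .
\]
\end{theorem}

For the two standard spiraling curves we can decide the sampling property for every single window of the class, also below the threshold.

\begin{theorem}\label{thm:spiral}
Let $g$ be a window of exponential type, $1\le p<\infty$ and $\eta>0$. Let $\Gamma$ be the family of circles $\{z:|z|\in\eta\N\}$ or the Archimedes spiral $\{\eta se^{2\pi is}:s\ge0\}$. Then $\Gamma$ is a Gabor sampling trajectory for $M^p(\R)$ if and only if no fractional Fourier transform of $g$ vanishes on a progression $t_0+\eta\Z$, $t_0\in\R$.
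\end{theorem}

The proofs in \cite{jm,jmv} apply Jensen's formula along lines. Here that approach does not give a density bound, because $V_gf$ extends to an entire function of order two and may have about $R^2$ zeros on a segment of length $R$. We write $V_gf$ in terms of an entire function $\Phi(z,w)$ restricted to $w=\bar z$, and proceed in three steps.

First, a curve of real zeros extends to a complex curve that is invariant under $(z,w)\mapsto(\bar w,\bar z)$. This symmetry bounds its length by the number of zeros of $\Phi$ in the variable $w$ alone. Second, on a large scale these zeros are distributed like the zeros of the Bargmann transform of $g$, up to a translation that depends on $z$ and $f$. Third, this translation is essentially the gradient of a subharmonic function. A contact point argument shows that it forces enough zeros on two curves issuing from the origin, which gives the sharp constant.

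Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:general} relates sampling to zero sets. It also shows that relative density is necessary for every window in $L^2(\R)$, which answers a question in \cite[Section 3.1]{sp}. Section~\ref{sec:zeros} contains the three steps just described. Theorems~\ref{thm:main} and~\ref{thm:zero} are proved in Section~\ref{sec:nyquist}, and Theorem~\ref{thm:spiral} in Section~\ref{sec:spiral}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $(x,\xi)\in\R^2$ with $x+i\xi\in\C$. We write $a\cdot b$ for the real scalar product and $\partial=\frac12(\partial_x-i\partial_\xi)$. The open and closed discs are $B_r(z)$ and $\oB_r(z)$, and the center is omitted when it is $0$. Integrals over planar sets are taken with respect to area unless another measure is named. The letter $C$ denotes constants that may change from line to line.

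\subsection{Hausdorff measure and path densities}\label{sec:density}

For $E\subset\R^2$ and $\eps>0$ let
\[
\H^1_\eps(E)=\inf\Big\{2\sum_jr_j:\ E\subset\bigcup_jB_{r_j}(z_j),\ r_j\le\eps\Big\},\qquad \H^1(E)=\sup_{\eps>0}\H^1_\eps(E).
\]
On rectifiable arcs $\H^1$ is arc length. The set function $\H^1_\eps$ is subadditive, and it is additive on sets at distance greater than $2\eps$. By projection, $\H^1_\eps(E)\ge\diam E$ if $E$ is connected.

A \emph{trajectory} is the image of a locally rectifiable curve, and a \emph{trajectory set} is a countable union of trajectories. We define $\ell^-_\eps(\Gamma)$ like $\ell^-(\Gamma)$, with $\H^1_\eps$ in place of $\H^1$, and set
\[
\ell_*(\Gamma)=\sup_{\eps>0}\ell^-_\eps(\Gamma).
\]
If $\H^1(\Gamma\cap B_r(z))\le2\kappa r$ for all $z$ and all $r\le\eps$, then $\H^1\le\kappa\H^1_\eps$ on subsets of $\Gamma$, and hence $\ell^-(\Gamma)\le\kappa\,\ell_*(\Gamma)$. In particular, the two densities coincide if $\kappa$ can be taken arbitrarily close to $1$ as $\eps\to0$.

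\subsection{The short-time Fourier transform and the Bargmann transform}

We refer to \cite{gr} for the following facts. Let $\pi(z)g(t)=e^{2\pi i\xi t}g(t-x)$, so that $V_gf(z)=\langle f,\pi(z)g\rangle$ and $|V_g\pi(y)f(z)|=|V_gf(z-y)|$. Let $h_0(t)=2^{1/4}e^{-\pi t^2}$. The space $M^p(\R)$ consists of the $f\in\Sch'(\R)$ with $\|f\|_{M^p}=\|V_{h_0}f\|_{L^p}<\infty$. For $g\in\Sch(\R)$ and $f\in\Sch'(\R)$,
\begin{equation}\label{eq:repro}
V_gf(z)=\int_{\R^2}V_{h_0}f(u)\,k_g(z,u)\ud u,\qquad k_g(z,u)=\langle\pi(u)h_0,\pi(z)g\rangle ,
\end{equation}
and $|k_g(z,u)|=|V_gh_0(z-u)|$ decays rapidly in $z-u$.

The Bargmann transform is
\[
\B f(z)=2^{1/4}\int_\R f(t)e^{2\pi tz-\pi t^2-\pi z^2/2}\ud t=e^{-\pi ix\xi+\pi|z|^2/2}\,V_{h_0}f(\bar z).
\]
It maps the Hermite function $h_n$ to a multiple of $z^n$. It is a bijection from $\Sch'(\R)$ onto the entire functions that are $O((1+|z|)^Ne^{\pi|z|^2/2})$ for some $N$, see \cite{ba}. Moreover $\langle f,g\rangle=\int\B f(a)\overline{\B g(a)}e^{-\pi|a|^2}\ud a$. Subharmonicity gives
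\begin{equation}\label{eq:submean}
|V_{h_0}f(z)|^p\le C_p\int_{B_1(z)}|V_{h_0}f|^p .
\end{equation}

The fractional Fourier transforms, or metaplectic rotations, $f_\theta$ are defined by $\B f_\theta(z)=\B f(e^{i\theta}z)$. They satisfy
\begin{equation}\label{eq:rotation}
|V_{g_\theta}f_\theta(z)|=|V_gf(e^{-i\theta}z)| .
\end{equation}

\subsection{Windows of exponential type}\label{sec:type}

Windows of exponential type are Schwartz functions. They form one of the spaces studied by Toft \cite{to}. By Jensen's formula,
\[
\tau(g)=\limsup_{R\to\infty}\frac1{2\pi R}\int_0^{2\pi}\log|\B g(Re^{i\theta})|\ud\theta .
\]
We will use two families of examples.

(i) Let $g=h_0\psi$, where $\psi\ne0$ is entire of exponential type. Then
\[
\B g(w)=\sqrt2\int_\R\psi(s+w/2)e^{-2\pi s^2}\ud s,
\]
so $g$ is of exponential type. If $\psi$ has type zero, then $\tau(g)=0$. If $\psi$ is a tempered distribution with spectrum in $[-L/2,L/2]$, then $|\B g(w)|\le C(1+|w|)^Ne^{\pi L|\operatorname{Im}w|/2}$ and $\tau(g)\le L$.

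(ii) Let $g=\int_K\pi(a)h_0\ud m(a)\neq0$, where $m$ is a complex measure on a compact convex set $K$. Then $|\B g(w)|\le C\exp(\pi\max_{a\in K}a\cdot\bar w)$. Cauchy's formula for the perimeter gives $\tau(g)\le\frac12\per K$.

Now fix a window $g$ of exponential type and put $G(w)=\overline{\B g(-\bar w)}$. For an entire function $F$ with $|F(z)|\le Ce^{2|z|^2}$, define the entire function
\begin{equation}\label{eq:Phi}
\Phi_F(z,w)=\int_\C F(z+a)e^{-\pi wa}\,\overline{\B g(a)}\,e^{-\pi|a|^2}\ud a=\sum_{k\ge0}\frac{(-1)^k}{\pi^kk!}F^{(k)}(z)G^{(k)}(w).
\end{equation}
To get the series, expand $F(z+a)$ in powers of $a$ and use that the integral equals $G(w)$ for $F=1$. Termwise integration is allowed because $\sum_k|F^{(k)}(z)a^k|/k!\le C_ze^{3|a|^2}$.

Let $F=\B f$. A change of variables gives $\B(\pi(\bar z)^*f)(a)=e^{\pi ix\xi-\pi|z|^2/2}e^{-\pi\bar za}F(z+a)$, and therefore
\begin{equation}\label{eq:VPhi}
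V_gf(\bar z)=e^{\pi ix\xi-\pi|z|^2/2}\,\Phi_F(z,\bar z).
\end{equation}
For Hermite windows this is the usual polyanalytic representation. The integral in \eqref{eq:Phi} also shows that
\begin{equation}\label{eq:gauge}
F(y+t)=\alpha e^{\pi ct}E(t)\quad\Longrightarrow\quad\Phi_F(y+t,w)=\alpha e^{\pi ct}\,\Phi_E(t,w-c).
\end{equation}

\subsection{Subharmonic functions}\label{sec:sub}

We need two known results.

\smallskip
(S1) \cite[Theorems 3.2.12 and 3.2.13]{ho}. Let $u_j$ be subharmonic functions on a domain in $\R^n$ that are locally uniformly bounded above. Then either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_\loc$ to a subharmonic function $u$. Along such a subsequence, $\nabla u_j\to\nabla u$ in $L^1_\loc$, and $\limsup_j\max_Ku_j\le\max_Ku$ for every compact set $K$. If the $u_j$ are plurisubharmonic, then so is $u$.

\smallskip
(S2) A function $q$ on $\R^2$ is \emph{$L^1$-differentiable} at $z_0$ if $s^{-1}(q(z_0+sz)-q(z_0))$ converges in $L^1_\loc$, as $s\to0$, to a real linear function of $z$. Functions in $W^{1,1}_\loc$ are $L^1$-differentiable almost everywhere, and the derivative is the weak gradient \cite[Section 6.1]{eg}. The convolution of a finite measure with $1/z$ is also $L^1$-differentiable almost everywhere \cite{abc}. By the Riesz decomposition, the same is then true of $\partial u$ for every subharmonic $u\not\equiv-\infty$ on $\C$.

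\section{General trajectory sets}\label{sec:general}

In this section $1\le p<\infty$, and $\nu$ denotes the restriction of $\H^1$ to $\Gamma$.

\subsection{Relative density}

If \eqref{eq:upper} holds and $\omega\ge0$ is rapidly decreasing, Schur's test gives
\begin{equation}\label{eq:schur}
\|\,|H|*\omega\,\|_{L^p(\nu)}\le C\|H\|_{L^p(\R^2)} .
\end{equation}
By \eqref{eq:repro}, the upper bound in \eqref{eq:sampling} follows for every Schwartz window. The next proposition is due to Ascensi \cite{as} for $g\in M^1(\R)$. The case of a general $g\in L^2(\R)$ was left open in \cite{sp}. It follows by testing with Gaussians, as for discrete frames in \cite{cdh}.

\begin{proposition}\label{prop:nec}
Let $g\in M^p(\R)\setminus\{0\}$, and suppose that \eqref{eq:sampling} holds for all $f=\pi(y)h_0$. Then there are $m,M,R>0$ with $m\le\H^1(\Gamma\cap B_R(y))\le M$ for all $y$.
\end{proposition}

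\begin{proof}
The function $H=|V_{h_0}g|^p$ is continuous, bounded and integrable. By assumption,
\[
A'\le\int H(y-z)\ud\nu(z)\le B'\qquad\text{for all }y .
\]
Since $H$ is bounded below on some disc, the upper bound implies \eqref{eq:upper}. By \eqref{eq:submean} and Fubini's theorem,
\[
\int_{|z-y|\ge R}H(y-z)\ud\nu(z)\le C\sup_z\nu(B_1(z))\int_{|u|\ge R-1}H(u)\ud u .
\]
For large $R$ this is at most $A'/2$, and then $\nu(B_R(y))\ge A'/(2\sup H)$.
\end{proof}

\subsection{Sampling and zero sets}

The next two lemmas are forms of Beurling's weak limit principle; compare \cite{beu,as,gor}. We prove them in the shape in which they are needed. Write $Z(V_gf)$ for the zero set of $V_gf$.

\begin{lemma}\label{lem:compact}
Let $g\in\Sch(\R)$, and suppose that the lower bound in \eqref{eq:sampling} fails. Then there are $f\in\Sch'(\R)\setminus\{0\}$ and $y_j\in\R^2$ such that $\H^1((\Gamma-y_j)\cap K)\to0$ for every compact set $K$ disjoint from $Z(V_gf)$.
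\end{lemma}

\begin{proof}
Choose $f_j$ with $\|f_j\|_{M^p}=1$ and $\int|V_gf_j|^p\ud\nu\le1/j$. Let $\omega(z)=(1+|z|)^{-3}$, which has integral $\pi$, and put
\begin{gather*}
a_j(y)=\int\omega(z-y)|V_{h_0}f_j(z)|^p\ud z+j\int\omega(z-y)|V_gf_j(z)|^p\ud\nu(z),\\
b_j(y)=\int_{B_1(y)}|V_{h_0}f_j|^p>0 .
\end{gather*}
Since $\int a_j\le2\pi=2\int b_j$, there is $y_j$ with $a_j(y_j)\le2b_j(y_j)$. Replace $f_j$ by $b_j(y_j)^{-1/p}\pi(y_j)^*f_j$. Then
\[
\int_{B_1}|V_{h_0}f_j|^p=1,\qquad\int\omega|V_{h_0}f_j|^p\le2,\qquad\int_{\Gamma-y_j}\omega|V_gf_j|^p\ud\H^1\le\frac2j .
\]
By \eqref{eq:submean}, $|V_{h_0}f_j(z)|\le C(1+|z|)^3$. By Montel's theorem, a subsequence of $\B f_j$ converges locally uniformly to $\B f$ for some $f\in\Sch'(\R)$, and $f\ne0$ by the normalization on $B_1$. By \eqref{eq:repro}, $V_gf_j\to V_gf$ locally uniformly. So $|V_gf_j|$ is eventually bounded below on $K$, and the last inequality gives the claim.
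\end{proof}

\begin{lemma}\label{lem:fail}
Let $g\in\Sch(\R)$ and let $\Gamma$ satisfy \eqref{eq:upper}. If $\Gamma\subset Z(V_gf)$ for some $f\in M^\infty(\R)\setminus\{0\}$, then \eqref{eq:sampling} fails for every $p$.
\end{lemma}

\begin{proof}
For $N\ge1$ let $\chi_N(u)=(1+|u|/N)^{-3}$, $H_N=\chi_NV_{h_0}f\in L^p$ and $f_N=\int H_N(u)\pi(u)h_0\ud u$. We have
\[
|\chi_N(u)-\chi_N(z)|\le N^{-1}(1+|z-u|)^3\chi_N(u).
\]
By \eqref{eq:repro}, for every Schwartz window $\gamma$,
\[
|V_\gamma f_N-\chi_NV_\gamma f|\le N^{-1}|H_N|*\omega_\gamma,\qquad\omega_\gamma(z)=(1+|z|)^3|V_\gamma h_0(z)| .
\]
Taking $\gamma=h_0$ shows that $f_N\in M^p(\R)$ and $\|f_N\|_{M^p}\ge(1-C/N)\|H_N\|_{L^p}$. Taking $\gamma=g$ and using \eqref{eq:schur} gives $\|V_gf_N\|_{L^p(\nu)}\le CN^{-1}\|H_N\|_{L^p}$. Let $N\to\infty$.
\end{proof}

\section{Curves of zeros}\label{sec:zeros}

This section is devoted to the following estimate.

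\begin{theorem}\label{thm:zeros}
If $g$ is a window of exponential type and $f\in\Sch'(\R)\setminus\{0\}$, then
\[
\ell^-(Z(V_gf))\le\tau(g).
\]
\end{theorem}

\subsection{Length and the number of sheets}

The reflection $(z,w)\mapsto(\bar w,\bar z)$ is a classical tool for polyanalytic functions \cite{balk}. It was recently used to count the isolated zeros of polyanalytic polynomials \cite{lrz}. We combine it with an area estimate in a tube around a totally real plane, in the spirit of \cite{be}.

\begin{lemma}\label{lem:length}
Let $\Phi\not\equiv0$ be entire on $\C^2$, and let $Z=\{z:\Phi(z,\bar z)=0\}$. Let $n(z,r)$ be the number of zeros of $\Phi(z,\cdot)$ in $B_r(\bar z)$. Then for all $a\in\C$ and $\rho,\lambda,r>0$,
\[
\H^1(Z\cap\oB_\rho(a))\le\Big(\frac1r+\frac1\lambda\Big)\int_{B_{\rho+\lambda+r}(a)}n(z,r)\ud z .
\]
\end{lemma}

\begin{proof}
Let $\iota(z,w)=(\bar w,\bar z)$. The complex analytic set $\{\Phi=0\}\cap\iota\{\Phi=0\}$ contains $(z,\bar z)$ for every $z\in Z$. It is the union of a discrete set and an $\iota$-invariant curve $Y$. If $Y$ is empty, then $Z$ is countable and there is nothing to prove.

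Let $X$ be the normalization of $Y$. Then $z$ and $w$ are holomorphic functions on $X$, the map $(z,w):X\to\C^2$ is proper, and $\iota$ lifts to an antiholomorphic involution of $X$. The functions
\[
s=|w-\bar z|,\qquad m=\tfrac12(z+\bar w)
\]
are $\iota$-invariant. As the modulus of a harmonic function, $s$ is subharmonic and locally Lipschitz. So $\Delta s$ is a positive measure on $X$.

All but countably many points of $Z$ correspond to regular points of $Y$. Near such a point choose a local coordinate $\zeta$ in which $\iota(\zeta)=\bar\zeta$. Then $z=\gamma(\zeta)$ and $w=\overline{\gamma(\bar\zeta)}$, where $\gamma$ is holomorphic and $\gamma'\ne0$. Hence
\[
s=|\gamma(\zeta)-\gamma(\bar\zeta)|=2|\operatorname{Im}\zeta|\,b(\zeta),
\]
where $b$ is smooth and equals $|\gamma'|$ on the real axis. The restriction of $\Delta s$ to the real axis is therefore $4|\gamma'(\zeta)|\ud\zeta$, which is four times the arc length measure on $Z$.

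Let $0\le\chi\le1$ be a $\lambda^{-1}$-Lipschitz function that equals $1$ on $\oB_\rho(a)$ and vanishes outside $B_{\rho+\lambda}(a)$. The function $\psi=\chi(m)(1-s/r)_+$ is Lipschitz and compactly supported on $X$. It vanishes outside the $\iota$-invariant set $W=\{s<r,\ |m-a|<\rho+\lambda\}$. In any local coordinate,
\[
|\nabla s|\le|z'|+|w'|,\qquad|\nabla\psi|\le\Big(\frac1r+\frac1\lambda\Big)(|z'|+|w'|).
\]
Consequently
\[
4\H^1(Z\cap\oB_\rho(a))\le\int_X\psi\,\Delta s=-\int_W\nabla\psi\cdot\nabla s\le2\Big(\frac1r+\frac1\lambda\Big)\int_W(|z'|^2+|w'|^2).
\]
Since $\iota$ exchanges $z$ and $\bar w$, we have $\int_W|w'|^2=\int_W|z'|^2$. The latter integral is the area of $z(W)$, counted with multiplicity. On $W$ we have $|w-\bar z|<r$ and $|z-m|=s/2<r$. So this area is at most $\int_{B_{\rho+\lambda+r}(a)}n(z,r)\ud z$.
\end{proof}

\begin{remark}
If $g$ is a combination of $h_0,\dots,h_n$, then $\Phi_F$ is a polynomial of degree at most $n$ in $w$. Taking $r=\lambda=\rho$ gives $\H^1(Z(V_gf)\cap B_\rho(a))\le18\pi n\rho$, which already proves Theorem~\ref{thm:zeros} in this case. This agrees with Balk's theorem that the non-isolated zeros of an entire polyanalytic function lie on an algebraic curve \cite{balk}.
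\end{remark}

\subsection{Zeros in the second variable}

Fix a window $g$ of exponential type, with $|G(w)|\le C_Ge^{\sigma|w|}$ and $\sigma\ge1$. For entire functions $\Psi(t,w)$ let
\[
D_\pm\Psi=\sum_{k\ge0}\frac{(\pm1)^k}{\pi^kk!}\,\partial_t^k\partial_w^k\Psi .
\]
By \eqref{eq:Phi}, $\Phi_E=D_-(E\otimes G)$. We take this as the definition of $\Phi_E$ for an arbitrary entire function $E$. The next lemma says that $D_\pm$ are almost local operators.

\begin{lemma}\label{lem:cauchy}
Let $b\ge2\sigma$ and $A,\varrho\ge0$. Suppose that $|\Psi(t,w)|\le Me^{\sigma|w|}$ for $|t|\le A+b$ and $w\in\C$. Then for $|t|\le A$,
\begin{equation}\label{eq:local}
|D_\pm\Psi(t,w)|\le2\max_{|t'-t|\le b,\ |w'-w|\le\varrho}|\Psi(t',w')|+2^{1-b\varrho}Me^{\sigma|w|}.
\end{equation}
In particular $|D_\pm\Psi(t,w)|\le4Me^{\sigma|w|}$. Moreover, $D_+\Phi_E=E\otimes G$ for every entire $E$.
\end{lemma}

\begin{proof}
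We use Cauchy's estimate and $k!\le k^k$. For $1\le k\le b\varrho$, take the radii $b$ and $\varrho$. The $k$-th term is then at most $(k/\pi b\varrho)^k\le\pi^{-k}$ times the maximum in \eqref{eq:local}. For $k>b\varrho$, take the radii $b$ and $k/\sigma$. The $k$-th term is then at most
\[
(e\sigma/\pi b)^kMe^{\sigma|w|}\le2^{-k}Me^{\sigma|w|}.
\]
Summing gives \eqref{eq:local}, and $\varrho=0$ gives the second claim. For $\Psi=E\otimes G$ the last estimate is available with arbitrarily large $b$. So the double series for $D_+D_-\Psi$ converges absolutely, and by the binomial theorem it reduces to $\Psi$.
\end{proof}

In particular, $\Phi_E\not\equiv0$ whenever $E\not\equiv0$. We next bound the number of its zeros.

\begin{lemma}\label{lem:count}
There is a constant $C$, depending only on $g$, with the following property. If $E$ is entire, $E(0)=1$ and $\Lambda=\log\max_{|t|\le10\sigma}|E(t)|$, then for all $\varrho\ge1$,
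\[
\int_{B_1}\#\{w\in B_\varrho:\Phi_E(t,w)=0\}\ud t\le C(\varrho+\Lambda).
\]
\end{lemma}

\begin{proof}
Let $b=2\sigma$. By Lemma~\ref{lem:cauchy}, $|\Phi_E(t,w)|\le4C_Ge^{\Lambda+\sigma|w|}$ for $|t|\le4b$. Fix $w_0$ with $G(w_0)\ne0$. Apply \eqref{eq:local} to $G(w_0)=D_+\Phi_E(0,w_0)$, with the radius $\varrho_1=C_1(1+\Lambda)$. If $C_1\ge1$ is large enough, depending only on $g$, the last term in \eqref{eq:local} is at most $|G(w_0)|/2$. Hence $|\Phi_E|\ge|G(w_0)|/4$ at some point with $|t|\le b$ and $|w-w_0|\le\varrho_1$.

Let $T=\varrho+\varrho_1+|w_0|$ and $u(t,w)=T^{-1}\log|\Phi_E(t,Tw)|$. This plurisubharmonic function is at most $C$ on $B_{4b}\times B_4$, and it is at least $-C$ somewhere on $\oB_b\times\oB_1$. By (S1), such functions form a bounded set in $L^1_\loc(B_{4b}\times B_4)$. So the measure $\Delta_wu$ has mass at most $C$ on $B_1\times B_1$. This mass equals $2\pi T^{-1}\int_{B_1}\#\{w\in B_T:\Phi_E(t,w)=0\}\ud t$.
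\end{proof}

If $E$ grows slowly, then $\Phi_E(t,\cdot)$ has the same large-scale behavior as $G$. We express this through limits of rescaled subharmonic functions, as in Azarin's theory \cite{az}.

\begin{lemma}\label{lem:same}
Let $R_j\to\infty$, and suppose that $v_j(w)=R_j^{-1}\log|G(R_jw)|$ converges in $L^1_\loc(\C)$ to a subharmonic function $v$. Let $E_j$ be entire, with $E_j(0)=1$ and $\log\max_{|t|\le A}|E_j(t)|=o(R_j)$ for every $A$. Then
\[
u_j(t,w)=R_j^{-1}\log|\Phi_{E_j}(t,R_jw)|\longrightarrow v(w)\qquad\text{in }L^1_\loc(\C^2).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cauchy}, $u_j(t,w)\le\sigma|w|+o(1)$, uniformly for bounded $t$. By (S1), we may pass to a subsequence and assume that $u_j\to u$, where $u$ is plurisubharmonic or identically $-\infty$. It suffices to show that $u=v$ almost everywhere. Since $u(t,w)\le\sigma|w|$, Liouville's theorem for subharmonic functions shows that $u=u(w)$ does not depend on $t$.

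Apply \eqref{eq:local} to $D_-(E_j\otimes G)$ with $\varrho=\eps R_j$. Together with (S1), this gives
\[
\limsup_ju_j(t,w)\le\max\Big\{\max_{\oB_\eps(w)}v,\ \sigma|w|-\eps b\log2\Big\}.
\]
Let $b\to\infty$ and then $\eps\to0$. By upper semicontinuity, $\limsup_ju_j(t,w)\le v(w)$. Hence $u\le v$ almost everywhere.

The same argument applied to $G(w)=D_+\Phi_{E_j}(0,w)$ gives $\limsup_jv_j(w)\le u(w)$. Hence $v\le u$ almost everywhere.
\end{proof}

Near most points, $\B f$ is an exponential times such a slowly growing function. This yields the distribution of the zeros for an arbitrary signal.

\begin{proposition}\label{prop:macro}
Let $f\in\Sch'(\R)\setminus\{0\}$, $F=\B f$ and $\Phi=\Phi_F$. There are a sequence $R_j\to\infty$, a subharmonic function $U\le\frac\pi2|z|^2$ with $U(0)=0$, and a Radon measure $\mu$ on $\C$ with
\begin{equation}\label{eq:mu}
\int_0^T\frac{\mu(B_t)}{t}\ud t\le\tau(g)\,T,\qquad T>0,
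\end{equation}
such that the following holds. Put $c=\frac2\pi\partial U$, and define measures $\mu_{j,z}$ by
\[
\mu_{j,z}(K)=\frac1{\pi R_j}\int_{B_1}\#\{w\in R_jK:\Phi(R_jz+t,w)=0\}\ud t ,
\]
where zeros are counted with multiplicity. Then:
\begin{itemize}
\item[(i)] for almost every $z$, the measures $\mu_{j,z}$ converge vaguely to $K\mapsto\mu(K-c(z))$;
\item[(ii)] for each $\varrho$, the functions $z\mapsto\mu_{j,z}(B_\varrho)$ are uniformly integrable on bounded sets.
\end{itemize}
\end{proposition}

\begin{proof}
Take any sequence $1\le R_j\to\infty$, and set
\[
U_j(z)=R_j^{-2}\log|F(R_jz)|,\qquad v_j(w)=R_j^{-1}\log|G(R_jw)| .
\]
Then $U_j\le\frac\pi2|z|^2+o(1)$ and $v_j\le\sigma|w|+o(1)$, locally uniformly. The means of $\log|F|$ and $\log|G|$ over $B_R$ increase with $R$. So the means of $U_j$ and $v_j$ over each fixed disc $B_t$ are at least $-o(1)$. By (S1), we may assume that $U_j\to U$ and $v_j\to v$ in $L^1_\loc$. We obtain $U\le\frac\pi2|z|^2$ and $U(0)=0$.

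The measure $\mu=\frac1{2\pi}\Delta v$ is the vague limit of the rescaled counting measures of the zeros of $G$. Thus $\mu(B_t)\le\liminf_jn_g(R_jt)/R_j$, and \eqref{eq:mu} follows from Fatou's lemma and \eqref{eq:tau}.

By (S1) again,
\[
c_j(z):=\frac2\pi\partial U_j(z)=\frac{F'(R_jz)}{\pi R_jF(R_jz)}\longrightarrow c(z)\qquad\text{in }L^1_\loc .
\]
Whenever $F(R_jz)\neq0$, define
\[
E_{j,z}(t)=e^{-\pi R_jc_j(z)t}\,\frac{F(R_jz+t)}{F(R_jz)},\qquad\Lambda_{j,A}(z)=R_j^{-1}\log\max_{|t|\le A}|E_{j,z}(t)|\ge0 .
\]
For almost every pair $(z,t)$,
\[
R_j^{-1}\log|E_{j,z}(t)|=\pi\operatorname{Re}\int_0^1t\,\big(c_j(z+st/R_j)-c_j(z)\big)\ud s .
\]
By subharmonicity in $t$, the quantity $\Lambda_{j,A}(z)$ is at most $(\pi A^2)^{-1}$ times the integral over $t\in B_{2A}$ of the modulus of this expression. Hence, for every $S>0$,
\[
\|\Lambda_{j,A}\|_{L^1(B_S)}\le C_A\sup_{|h|\le2A/R_j}\|c_j(\cdot+h)-c_j\|_{L^1(B_S)}\longrightarrow0,
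\]
because $c_j$ converges in $L^1_\loc$. After passing to a subsequence, we have for almost every $z$ that $c_j(z)\to c(z)$ and $\Lambda_{j,A}(z)\to0$ for all $A$.

By \eqref{eq:gauge}, the zeros of $\Phi(R_jz+t,\cdot)$ are those of $\Phi_{E_{j,z}}(t,\cdot)$, translated by $R_jc_j(z)$. Apply Lemma~\ref{lem:same} to $E_{j,z}$. The measures $\frac1{2\pi}\Delta_wu_j$ converge vaguely to the product of area measure in $t$ and $\mu$ in $w$, which gives (i). Finally, Lemma~\ref{lem:count} gives
\[
\mu_{j,z}(B_\varrho)\le C\big(1+\varrho+|c_j(z)|+\Lambda_{j,10\sigma}(z)\big).
\]
The right-hand side converges in $L^1_\loc$, which proves (ii).
\end{proof}

\subsection{A real-variable estimate}

The measure $\mu$ is controlled only on discs centered at the origin, while the zeros that matter are those near the moving point $\bar z-c(z)$. The next proposition bridges this gap. Its third step adapts the sliding argument behind the Alexandrov--Bakelman--Pucci estimate \cite{cc}.

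\begin{proposition}\label{prop:real}
Let $\phi\le0$ be a function on $\C$ such that $\phi(0)=0$ and $\phi+\frac\pi2|z|^2$ is subharmonic. Put $q=-\frac2\pi\partial\phi$. Let $\mu$ be a Radon measure with $\mu(B_t)\le Ct$ for all $t>0$. Suppose that $\ell>0$ and that
\begin{equation}\label{eq:key}
\ell\pi\rho^2\le\Big(\frac1r+\frac1\lambda\Big)\int_{B_{\rho+\lambda+r}(a)}\mu\big(\oB_r(q(z))\big)\ud z
\end{equation}
for all $a\in\C$ and $\rho,\lambda,r>0$. Then $\mu(\oB_t)\ge\ell t$ for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Taking $\lambda=\sqrt\rho$ shows that every pair $(\mu,q)$ that satisfies \eqref{eq:key} also satisfies
\begin{equation}\label{eq:key2}
\ell r\le\liminf_{\rho\to\infty}\ \inf_a\frac1{\pi\rho^2}\int_{B_\rho(a)}\mu\big(\oB_r(q(z))\big)\ud z,\qquad r>0 .
\end{equation}

\emph{Step 1: density of $\mu$ at the values of $q$.} Let
\[
\Sigma=\Big\{w:\ \limsup_{t\to0}t^{-1}\mu(\oB_t(w))\ge\ell\Big\}.
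\]
We claim that $q(z_0)\in\Sigma$ whenever $q$ is $L^1$-differentiable at $z_0$. By (S2), this covers almost every $z_0$.

Suppose that $w_0=q(z_0)\notin\Sigma$. Then there is $\theta<\ell$ with $\mu(\oB_t(w_0))\le\theta t$ for small $t$. It follows that $\mu(\oB_t(w_0))\le C't$ for all $t$. For $s>0$ put
\[
\mu_s(K)=s^{-1}\mu(w_0+sK),\qquad q_s(z)=s^{-1}(q(z_0+sz)-w_0).
\]
The pairs $(\mu_s,q_s)$ satisfy \eqref{eq:key}. Along a sequence $s\to0$, the measures $\mu_s$ converge vaguely to a measure $\mu_0$ with $\mu_0(\oB_t)\le\theta t$ for all $t$. Also, $q_s$ converges in $L^1_\loc$ and almost everywhere to a real linear map $J$. We have
\[
\mu_s(\oB_r(q_s(z)))\le C'(r+|q_s(z)|),\qquad\limsup_{s\to0}\mu_s(\oB_r(q_s(z)))\le\mu_0(\oB_r(Jz))\quad\text{a.e.}
\]
By Fatou's lemma, $(\mu_0,J)$ satisfies \eqref{eq:key}. So \eqref{eq:key2} gives
\[
\ell\le\liminf_{\rho\to\infty}I_\rho,\qquad I_\rho=\frac1{\pi\rho^2}\int_{B_\rho}\mu_0(\oB_1(Jz))\ud z .
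\]
We distinguish three cases.

If $J=0$, then $I_\rho\le\theta$. If $J$ is invertible, then $I_\rho\le C\rho^{-2}\mu_0(\oB_{\|J\|\rho+1})\to0$.

If $J$ has rank one, it maps the normalized area measure of $B_\rho$ to a probability measure on a line through $0$. The density $\omega_\rho$ of this measure is even and nonincreasing on $[0,\infty)$, and $\omega_\rho(0)\to0$. The disc $\oB_1(w)$ meets the line in an interval of length at most $2$, whose distance from $0$ is at least $|w|-1$. By Fubini's theorem and the bound $\mu_0(\oB_t)\le\theta t$,
\[
I_\rho\le\int2\omega_\rho\big((|w|-1)_+\big)\ud\mu_0(w)\le\theta\int_0^\infty2\omega_\rho\big((t-1)_+\big)\ud t=\theta\,(2\omega_\rho(0)+1).
\]
In every case we get $\ell\le\theta$, a contradiction.

\smallskip
\emph{Step 2: the maximum set.} The set $M=\{\phi=0\}$ contains $0$, and it is closed because $\phi$ is upper semicontinuous. If $M$ contains a half-plane, then $q=0$ there, and \eqref{eq:key2} gives $\mu(\oB_r)\ge\ell r$ for all $r$. So assume that $M$ contains no half-plane.

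The Lipschitz function $d=\operatorname{dist}(\cdot,M)$ has gradient $0$ almost everywhere on $M$. If $d$ is differentiable at $y_0\notin M$, then $y_0$ has a unique nearest point $z_*\in M$, and
\[
e:=-\nabla d(y_0)=\frac{z_*-y_0}{|z_*-y_0|}.
\]
Suppose that only one direction $e$ arises in this way. Then $\nabla d\in\{0,-e\}$ almost everywhere, so $d$ is a nonincreasing function of $y\cdot e$. Since $d(0)=0$, it vanishes on a half-plane, which we have excluded. Hence at least two different directions arise.

\smallskip
\emph{Step 3: contact points.} Let $y_0,z_*,e$ be as in Step~2. Let $S\subset\{\beta:\beta\cdot e>0\}$ be an open cone that contains $e$. We claim that for almost every small $t>0$ there is a point $z$ with
\begin{equation}\label{eq:claim}
q(z)\in\Sigma,\qquad\nabla\phi(z)\in S,\qquad|\nabla\phi(z)|=t .
\end{equation}

For $(s,t)\in Q=(-\eps,\eps)\times(0,\eps)$ put $y=y_0+ise$. The function $\phi(z)-t|z-y|$ attains its maximum over $\C$. Comparison with $z_*$ shows that every maximizer $z$ satisfies
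\[
|z-y|\le|z_*-y|,\qquad\phi(z)\ge-t|z_*-y| .
\]
By upper semicontinuity and the uniqueness of $z_*$, the maximizers tend to $z_*$ as $\eps\to0$. So for small $\eps$, all of them satisfy $|z-y|\ge\eps$ and
\[
\beta:=t\,\frac{z-y}{|z-y|}\in S .
\]
We use the inequality $|z'-y|\le|z-y|+\frac{z-y}{|z-y|}\cdot(z'-z)+\frac{|z'-z|^2}{2|z-y|}$. Together with the maximality of $z$, it gives
\[
\phi(z')\le P(z'):=\phi(z)+\beta\cdot(z'-z)+|z'-z|^2,\qquad z'\in\C .
\]
The function $P-\phi$ is nonnegative, vanishes at $z$, and satisfies $\Delta(P-\phi)\le4+2\pi$. The mean value inequality gives
\begin{equation}\label{eq:touch}
\frac1{\pi h^2}\int_{B_h(z)}|P-\phi|\le Ch^2,\qquad h>0 .
\end{equation}

Consider two maximizers $z_1,z_2$, possibly for different parameters, with slopes $\beta_1,\beta_2$ and paraboloids $P_1,P_2$. Let $h>|z_1-z_2|$. By \eqref{eq:touch}, the mean of $|P_1-P_2|$ over $B_h(z_1)$ is at most $Ch^2$. The function $P_1-P_2$ is affine, with gradient $\beta_1-\beta_2+2(z_2-z_1)$. It follows that $|\beta_1-\beta_2|\le C|z_1-z_2|$.

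Thus $\beta$ is a Lipschitz function of $z$ on the set $\mathcal C$ of all maximizers. By \eqref{eq:touch} and (S2), $\beta(z)=\nabla\phi(z)$ for almost every $z\in\mathcal C$. The parameters are recovered from $z$ by
\[
t=|\beta(z)|,\qquad y=z-\frac{(z-y_0)\cdot e}{\beta(z)\cdot e}\,\beta(z).
\]
So $z\mapsto(s,t)$ is a locally Lipschitz map from $\mathcal C$ onto $Q$, and it sends null sets to null sets. By Step~1, the points of $\mathcal C$ at which $q(z)\notin\Sigma$ or $\beta(z)\ne\nabla\phi(z)$ form a null set. Hence almost every $(s,t)\in Q$ has a maximizer that satisfies \eqref{eq:claim}. The claim follows by Fubini's theorem.

\smallskip
\emph{Step 4: conclusion.} We have $q=-\overline{\nabla\phi}/\pi$. By Steps~2 and~3, there are two disjoint open cones $S_1,S_2$ such that, for almost every small $t$, each $S_k$ contains a point $w\in\Sigma$ with $|w|=t$.

Let $m_k(t)=\mu(S_k\cap\oB_t)$, and suppose in addition that this monotone function is differentiable at $t$. For small $r$ the disc $\oB_r(w)$ lies in $S_k$, and so
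\[
\mu(\oB_r(w))\le\mu\big(S_k\cap\{t-r\le|\cdot|\le t+r\}\big)=2r\,m_k'(t)+o(r).
\]
Since $w\in\Sigma$, this gives $m_k'(t)\ge\ell/2$. Therefore $\mu(\oB_t)\ge m_1(t)+m_2(t)\ge\ell t$ for all small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $\Phi,R_j,U,c,\mu$ be as in Proposition~\ref{prop:macro}, and let $Z$ and $n(z,r)$ be as in Lemma~\ref{lem:length}. By \eqref{eq:VPhi}, $Z$ is the complex conjugate of $Z(V_gf)$. We may assume that $\ell^-(Z)>0$, and we fix $0<\ell<\ell^-(Z)$.

Put $\phi=U-\frac\pi2|z|^2$, so that $q=-\frac2\pi\partial\phi=\bar z-c(z)$. By \eqref{eq:mu}, $\mu(B_t)\le\int_t^{et}\mu(B_s)s^{-1}\ud s\le e\,\tau(g)\,t$. It remains to check \eqref{eq:key}.

Fix $a,\rho,\lambda,r$ and $\eps>0$, and let $\rho'=\rho+\lambda+r$. For large $j$, Lemma~\ref{lem:length} gives
\begin{align*}
\ell\pi\rho^2&\le R_j^{-2}\,\H^1(Z\cap B_{R_j\rho}(R_ja))\le\Big(\frac1r+\frac1\lambda\Big)R_j^{-3}\int_{B_{R_j\rho'}(R_ja)}n(y,R_jr)\ud y\\
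&\le\Big(\frac1r+\frac1\lambda\Big)\int_{B_{\rho'+\eps}(a)}\mu_{j,z}\big(\oB_{r+\eps}(\bar z)\big)\ud z .
\end{align*}
In the last step we substituted $y=R_jz+t$ and averaged over $t\in B_1$. By Proposition~\ref{prop:macro} and Fatou's lemma, the upper limit of the last integral is at most
\[
\int_{B_{\rho'+\eps}(a)}\mu\big(\oB_{r+\eps}(q(z))\big)\ud z .
\]
Letting $\eps\to0$, by dominated convergence, gives \eqref{eq:key}.

Proposition~\ref{prop:real} now shows that $\mu(\oB_t)\ge\ell t$ for small $t$. Together with \eqref{eq:mu}, this gives $\ell\le\tau(g)$.
\end{proof}

\section{The Nyquist rate}\label{sec:nyquist}

\subsection{Proofs of the density theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from \eqref{eq:repro} and \eqref{eq:schur}. Since $\ell_*(\Gamma)>\tau(g)$, there are $\ell>\tau(g)$ and $\eps,R_0>0$ such that
\[
\H^1_\eps(\Gamma\cap B_R(z))\ge\ell\pi R^2\qquad\text{for all }z\text{ and all }R\ge R_0 .
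\]
Suppose that the lower bound fails. Take $f$ and $y_j$ from Lemma~\ref{lem:compact}, and put $Z=Z(V_gf)$.

Fix $z$ and $R\ge R_0$. Cover $Z\cap\oB_R(z)$ by open discs of radii $r_k\le\eps$, and let $K$ be the part of $\oB_R(z)$ that is not covered. Then $K$ is compact and disjoint from $Z$. Therefore
\[
\ell\pi R^2\le\H^1_\eps\big((\Gamma-y_j)\cap B_R(z)\big)\le2\sum_kr_k+\H^1\big((\Gamma-y_j)\cap K\big)\longrightarrow2\sum_kr_k .
\]
Taking the infimum over all covers gives $\H^1(Z\cap\oB_R(z))\ge\ell\pi R^2$. Hence $\ell^-(Z)\ge\ell>\tau(g)$, which contradicts Theorem~\ref{thm:zeros}. The last assertion of the theorem is contained in Proposition~\ref{prop:sharp}(i) below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, we first show that $\H^1_1(\Gamma\cap B_{R+1}(z))\ge m'$ for some $m'>0$ and all $z$. Under (b) this holds because $\H^1\le\frac C2\H^1_1$ on subsets of $\Gamma$. Under (a), some trajectory meets $B_R(z)$. It then has a connected piece in $B_{R+1}(z)$ whose diameter is bounded below independently of $z$.

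Now pack a large disc with discs of radius $R+1$ at mutual distance greater than $2$. This gives $\ell_*(\Gamma)\ge\ell^-_1(\Gamma)>0=\tau(g)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Define the \emph{Nyquist rate} $\Ny(g)\in[0,\infty]$ as the infimum of all $\ell\geq 0$ with the following property: every trajectory set with \eqref{eq:upper} and $\ell_*(\Gamma)>\ell$ is a Gabor sampling trajectory for all $1\le p<\infty$. Theorem~\ref{thm:main} says that $\Ny(g)\le\tau(g)$. In all the examples below, \eqref{eq:sampling} fails for every $p$.

\begin{proposition}\label{prop:sharp}
(i) Let $\psi\ne0$ be a tempered distribution with spectrum in $[-L/2,L/2]$. Suppose that $\psi$ vanishes on a separated set $\Lambda\subset\R$ of lower Beurling density $L$. Then $g=h_0\psi$ satisfies $\Ny(g)=\tau(g)=L$. The lines $\Gamma=(-\Lambda)\times\R$ have $\ell_*(\Gamma)=L$ and are not sampling.

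(ii) Let $K$ be a centrally symmetric convex polygon with vertices in $\Z^2$. There is a linear combination $g$ of the Gaussians $\pi(a)h_0$, $a\in K\cap\Z^2$, with $\Ny(g)=\tau(g)=\frac12\per K$.
\end{proposition}

\begin{proof}
(i) The Dirac measure $\delta_0$ belongs to $M^\infty(\R)$, and $V_g\delta_0(x,\xi)=\overline{g(-x)}$ vanishes on $\Gamma$. By Lemma~\ref{lem:fail}, $\Gamma$ is not sampling. The lines are separated, so $\ell_*(\Gamma)=\ell^-(\Gamma)\ge L$. By Section~\ref{sec:type},
\[
L\le\ell_*(\Gamma)\le\Ny(g)\le\tau(g)\le L .
\]

(ii) After a translation, $K=\sum_j[0,a_j]$ with pairwise non-parallel vectors $a_j=(m_j,n_j)\in\Z^2$. Then $\frac12\per K=\sum_j|a_j|$. Let
\[
g=\prod_j(I-\pi(a_j))\,h_0,\qquad f=\sum_{k\in\Z}\delta_k\in M^\infty(\R).
\]
We have $\pi(a_j)f=f$ and $\pi(z)\pi(a_j)=e^{2\pi i(m_j\xi-n_jx)}\pi(a_j)\pi(z)$. Hence
\[
V_gf(x,\xi)=V_{h_0}f(x,\xi)\prod_j\big(1-e^{2\pi i(n_jx-m_j\xi)}\big).
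\]
In particular $g\ne0$, and $V_gf$ vanishes on the grid $\Gamma$ formed by the lines $n_jx-m_j\xi\in\Z$. This grid has $\ell^-(\Gamma)=\sum_j|a_j|$. If small discs around the crossings are removed, the remaining segments are separated, and arbitrarily little density is lost. So $\ell_*(\Gamma)=\sum_j|a_j|$, and we conclude as in (i).
\end{proof}

For example, the windows $h_0(t)\cos(\pi Lt)$ and $h_0(t)\sin(\pi Lt)/t$ have Nyquist rate exactly $L$. By \eqref{eq:rotation}, so does the flat-top window $h_0*\chi_{[-L/2,L/2]}$. We do not claim that $\Ny(g)=\tau(g)$ for every window of exponential type.

\begin{remark}
Theorem~\ref{thm:main} cannot be obtained from a density theorem for discrete sets. The lines in (i) contain separated sets of arbitrarily large Beurling density. By the proof of Lemma~\ref{lem:fail}, none of these sets generates a Gabor frame with the window $g$.
\end{remark}

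Finally, the assumption on the window cannot be relaxed to any faster growth, nor to exponential decay in time and frequency.

\begin{proposition}\label{prop:infinite}
(i) Let $\kappa:[0,\infty)\to[1,\infty)$ increase to infinity. There is an entire function $\psi$ with $|\psi(t)|\le Ce^{\kappa(|t|)|t|}$ such that $g=h_0\psi$ is a Schwartz function with $\Ny(g)=\infty$.

(ii) The window $g(t)=1/\cosh(\pi t)$ has $\Ny(g)=\infty$.
\end{proposition}

\begin{proof}
(i) We may assume that $\kappa(r)\le1+\sqrt r$. Choose an increasing sequence $r_k\ge k$ with $\kappa(r_k)\ge\pi k+2$, and integers $M_k\ge2^kr_k$. Put
\[
\psi=\prod_{k\ge1}\psi_k,\qquad\psi_k(t)=\prod_{m\ge M_k}\Big(1-\frac{t^2}{(m+2^{-k})^2}\Big).
\]
We have $\log|\psi_k(t)|\le\min\{\pi|t|,\,2|t|^2/M_k\}$. So for $r_k\le|t|<r_{k+1}$,
\[
\log|\psi(t)|\le(\pi k+2)|t|\le\kappa(|t|)|t| .
\]
By Cauchy's estimates, $g\in\Sch(\R)$. The zeros of $\psi_1\cdots\psi_k$ form a separated set of density $k$. As in Proposition~\ref{prop:sharp}(i), this gives $\Ny(g)\ge k$ for every $k$.

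(ii) We use the classical integral
\[
\int_\R\frac{\cos(bu)}{\cosh u+\cosh a}\ud u=\frac{2\pi\sin(ab)}{\sinh a\,\sinh(\pi b)} .
\]
It gives
\[
V_gg(x,\xi)=e^{-\pi ix\xi}\,\frac{2\sin(\pi x\xi)}{\sinh(\pi x)\sinh(\pi\xi)} .
\]
So $V_gg$ vanishes on the hyperbolas $x\xi\in\Z\setminus\{0\}$.

Fix $L\ge1$. For all but finitely many $a\in L^{-1}\Z^2$, one of these hyperbolas meets $B_{1/(8L)}(a)$. It then contains an arc in $\oB_{1/(4L)}(a)$ of diameter at least $1/(8L)$. By convexity, the length of this arc is at most $2/L$. Choose one such arc for each of these points $a$, and let $\Gamma$ be their union. Then $\Gamma$ satisfies \eqref{eq:upper}. The arcs are at mutual distance at least $1/(2L)$, so $\ell_*(\Gamma)\ge L/8$. Since $V_gg=0$ on $\Gamma$, we get $\Ny(g)\ge L/8$ for every $L$.
\end{proof}

\section{Spiraling curves}\label{sec:spiral}

Let $\Gamma$ be one of the two sets in Theorem~\ref{thm:spiral}. We first show that $\Gamma$ is a uniqueness set, whatever the value of $\eta$.

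\begin{proposition}\label{prop:unique}
If $g$ is a window of exponential type, $f\in\Sch'(\R)$ and $V_gf=0$ on $\Gamma$, then $f=0$.
\end{proposition}

\begin{proof}
Suppose that $f\ne0$, and use the notation of Proposition~\ref{prop:macro}. Fix $z\ne0$, and let $y=R_jz+t$ with $|t|<1$. We claim that, for large $j$, the function $\Phi(y,\cdot)$ has distinct zeros
\begin{equation}\label{eq:wk}
w_k=\eta^2k^2/y+O(1),\qquad k\in\N,\quad R_j\le\eta k\le2R_j,
\end{equation}
with an error that is uniform in $j$, $k$ and $t$.

For the circles, \eqref{eq:VPhi} and the identity theorem show that $\Phi$ vanishes on the complex curves $zw=\eta^2k^2$. So \eqref{eq:wk} holds without error.

For the spiral, the same argument gives $\Phi(\eta se^{-2\pi is},\eta se^{2\pi is})=0$ for all $s\in\C$. Choose a bounded value $\beta$ of $\log(\eta R_j/y)$, and consider the equation
\[
s=k+\frac1{2\pi i}\big(\beta+\operatorname{Log}(s/R_j)\big).
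\]
For large $j$, the right-hand side is a contraction of a disc of fixed radius about $k$. So there is a solution $s_k=k+O(1)$. The equation determines $k$ from $s_k$, so these solutions are distinct. They satisfy $\eta s_ke^{-2\pi is_k}=y$. Hence $w_k=\eta^2s_k^2/y$ are zeros as in \eqref{eq:wk}.

By \eqref{eq:wk} and Proposition~\ref{prop:macro}(i), almost every $z$ satisfies
\begin{equation}\label{eq:segment}
\mu\big(\{s^2/z-c(z):\ a\le s\le b\}\big)\ge(b-a)/\eta\qquad\text{for all }1\le a<b\le2 .
\end{equation}
For some $C$, the points $z$ with $1<|z|<2$ and $|c(z)|\le C$ at which \eqref{eq:segment} holds form a set of positive area. Given $N$, choose $N$ points in this set, no two of them on the same line through $0$.

The corresponding segments $\{s^2/z-c(z):1\le s\le2\}$ lie in $\oB_{4+C}$. They have different directions, so they have only finitely many intersection points. Removing small neighborhoods of these points and applying \eqref{eq:segment} gives $\mu(\oB_{4+C})\ge N/(2\eta)$. Since $N$ is arbitrary, this contradicts the local finiteness of $\mu$.
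\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
The set $\Gamma$ satisfies \eqref{eq:upper}. We recall its weak limits from \cite{jnr,sp}. For every sequence $y_j$, the arc length measures of $\Gamma-y_j$ have a vaguely convergent subsequence. The limit is arc length on a translate of $\Gamma$, or on a family of parallel lines with gap $\eta$, and every such family of lines occurs.

Indeed, far from the origin $\Gamma$ is the set on which $|z|/\eta$, respectively $|z|/\eta-\arg z/2\pi$, is an integer. If $|y_j|\to\infty$ and $y_j/|y_j|\to e$, then the gradient of this function at $z+y_j$ tends to $e/\eta$, locally uniformly in $z$.

Suppose first that no $g_\theta$ vanishes on a progression with step $\eta$, and that the lower bound in \eqref{eq:sampling} fails. By Lemma~\ref{lem:compact}, there is $f\in\Sch'(\R)\setminus\{0\}$ such that $V_gf$ vanishes on one of the weak limits. By Proposition~\ref{prop:unique}, applied to a time-frequency shift of $f$, this limit is not a translate of $\Gamma$.

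So by \eqref{eq:rotation}, there are $\theta$ and $x_0$ such that $V_{g_\theta}f_\theta$ vanishes on $(x_0+\eta\Z)\times\R$. This means that the Fourier transform of $f_\theta\,\overline{g_\theta(\cdot-x)}$ is zero for every $x\in x_0+\eta\Z$. By assumption, at each point of $\R$ at least one of the smooth functions $g_\theta(\cdot-x)$ is nonzero. Hence $f_\theta=0$, a contradiction.

Conversely, suppose that $g_\theta$ vanishes on $t_0+\eta\Z$. Then $V_{g_\theta}\delta_0$ vanishes on $(-t_0+\eta\Z)\times\R$. By \eqref{eq:rotation} and Lemma~\ref{lem:fail}, some family $\Gamma'$ of parallel lines with gap $\eta$ is not sampling for $g$.

If $\Gamma$ were sampling, all its translates would be sampling with the same constants. For $f\in\Sch(\R)$, the function $V_gf$ decays rapidly, so by \eqref{eq:upper} we could pass to the weak limit $\Gamma'$ in \eqref{eq:sampling}. Since $\Sch(\R)$ is dense in $M^p(\R)$, the family $\Gamma'$ would then be sampling, a contradiction.
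\end{proof}

\begin{remark}
Let $g=\int_K\pi(a)h_0\ud m(a)\ne0$ be as in Section~\ref{sec:type}. Up to a modulation, each $g_\theta/h_0$ is an entire function of exponential type that grows at most like $e^{\pi|t|\diam K}$ on the imaginary axis. By Carlson's theorem and Theorem~\ref{thm:spiral}, the circles and the spiral are sampling whenever $\eta\diam K<1$. The window $h_0(t)\cos(\pi t/\eta)$ shows that this can fail when $\eta\diam K=1$. This is the same critical gap that was found for bandlimited functions in \cite{jnr}.
\end{remark}

\end{document}
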